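# Second-order BSDEs with jumps have model-free solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazi-Tani, Possamaï and Zhou introduced second-order BSDEs with jumps and required the solution $(Y,Z,U)$ to be the same under every probability measure. Whether the jump integrand $U$ can be chosen in this way has remained open. We settle the question for semimartingales with absolutely continuous characteristics. If the nondecreasing process $K$ must be predictable, the answer is no in general. If $K$ need only be adapted, there is a unique model-free solution for Borel data, and $U$ is explicit. We also show that $K$ dominates a Hamiltonian gap. This gives an equation from which the unknown compensator has disappeared, a representation theorem without $K$ under non-dominated jump uncertainty, and robust optimal controls acting on the jumps.

## 1. Introduction

Let $\mathfrak P$ be a possibly non-dominated family of semimartingale laws. A second-order BSDE with jumps asks for a single triple $(Y,Z,U)$ such that, under every $P\in\mathfrak P$,

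$$
\begin{aligned}
Y_t=\xi&+\int_t^T f_s(Y_s,Z_s,U_s,\theta^P_s)\,ds-\int_t^T Z_s\,dX^{c,P}_s-\int_t^T\!\!\int U_s(x)\,\tilde\mu^P(ds,dx)\\
&-(N^P_T-N^P_t)+K^P_T-K^P_t .
\end{aligned}\tag{1}
$$

Here $\theta^P$ is the triplet of characteristics, $N^P$ is an orthogonal martingale, and $K^P$ is nondecreasing and minimal. Strategies are computed from $(Y,Z,U)$. They can be used under model uncertainty only if this triple does not depend on $P$ [8, §2.1].

**Previous results.** For continuous processes, well-posedness is due to Soner, Touzi and Zhang [19] and, for Borel data, to Possamaï, Tan and Zhou [18]. With jumps, Kazi-Tani, Possamaï and Zhou [8] formulated (1), with $N^P=0$ and $K^P$ predictable, and proved uniqueness. Existence with a single $U$ is asserted in [9] for uniformly continuous data and in [4] for measurable data. Paczka [14] treated $f=0$ for a class of $G$-Lévy processes.

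The most general theory is that of Possamaï, Rodrigues and Saplaouras [16, 17]. They obtain a single $(Y,Z)$, but only a family of jump integrands indexed by $P$. They point out that the earlier claim about $U$ lacks a rigorous proof, and they "doubt that the aggregation of these integrands is possible in general" [17, §1]. They also explain that this obstructs robust control whenever the control acts on the jumps.

**New results.** The integrands obtained law by law cannot be aggregated in general (Theorem 4). Nevertheless, they have a least upper bound, and *this upper bound solves the equation* (Theorem 1). It is the change in the value function when a jump of size $x$ is appended to the path. The only price is that $K^P$ may jump together with $X$.

When $\mathfrak P$ is defined by constraints on the characteristics, we obtain more.

- The martingale $N^P$ disappears, although no martingale representation property is assumed (Theorem 2).
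- $K^P$ dominates the gain from every change of characteristics of finite Hellinger size, including changes that create jumps which are impossible under $P$ (Theorem 2).
- Given a reference Lévy measure, (1) can be written without $\theta^P$. If the volatility is known, the remaining nondecreasing process vanishes. Under Isaacs' condition there is a robust optimal control (Theorem 3).
- For uniformly continuous data and path-independent constraints, $K^P$ is predictable, as [8] intended (Theorem 4).

As in [8], we assume absolutely continuous characteristics. We do not treat the predictable jump times allowed in [16, 17].

The formula for $U$ is a form of Dupire's vertical perturbation [5] and of the add-one-point operator of Poisson calculus. The use of an adapted $K$ is borrowed from the optional decomposition theorem [10]. The dynamic programming in Section 4 follows [13, 16, 18].

## 2. Setting and main results

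**Paths.** Let $\Omega$ be the space of càdlàg paths $\omega:[0,T]\to\mathbb R^d$ with $\omega_0=0$. Let $X$ be the canonical process, $\mu$ its jump measure on $E=\mathbb R^d\setminus\{0\}$, and $(\mathcal F_t)$ its raw filtration. Put

$$\omega^t=\omega_{\cdot\wedge t},\qquad \omega^{t,x}=\omega\,1_{[0,t)}+(\omega_{t-}+x)1_{[t,T]},$$

so that $\omega^{t,\Delta\omega_t}=\omega^t$.

A *raw time* is an $(\mathcal F_t)$-stopping time $\tau\le T$. For such a time, $\mathcal F_\tau=\sigma(\tau,X^\tau)$. The predictable σ-field $\mathscr P$ on $(0,T]\times\Omega$ is generated by $(t,\omega^{t,0})$; see [3, IV.96–100].

Let $\tau_{m,k}$ be the time of the $k$-th jump of size greater than $1/m$, or $T$ if there is none, and put $\tau_{m,0}=0$. We call the raw times $\tau_{m,k}$, $k\ge1$, the *jump times*. Statements about the jump at such a time refer to $\{\tau<T\}$.

A function is *universally predictable* if it is measurable for the universal completion of $\mathscr P$, or of $\mathscr P\otimes\mathcal B(E)$. Under each law it has a predictable version, so it can be integrated. A process $Y$ is *universally adapted* if $Y_t$ is measurable for the universal completion of $\mathcal F_{r\wedge T}$ for every $r>t$.

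**Laws.** Fix a truncation function $h$ and write Lévy triplets as $\theta=(b,a,\nu)$. For each $(t,\omega)$ we are given a nonempty set $\mathfrak P(t,\omega)=\mathfrak P(t,\omega^t)$ of laws $P$ with $P(X^t=\omega^t)=1$. Under each of them, $X$ is a semimartingale after $t$ with differential characteristics $\theta^P=(b^P,a^P,\nu^P)$. Put $\mathfrak P=\mathfrak P(0,0)$.

We assume the usual conditions of [13], for all $P\in\mathfrak P(t,\omega)$ and raw times $\tau\ge t$.

- **(P1)** The set $\{(t,\omega,P):P\in\mathfrak P(t,\omega)\}$ is analytic.
- **(P2)** The conditional law of $P$ given $\mathcal F_\tau$ belongs a.s. to $\mathfrak P(\tau,X)$.
- **(P3)** If $Q$ is an $\mathcal F_\tau$-measurable kernel with $Q\in\mathfrak P(\tau,X)$ a.s., then $\int Q\,dP\in\mathfrak P(t,\omega)$.

A *constraint family* consists of all such laws with $\theta^P_s\in\Theta_s(X)$ a.e., where $\Theta$ has a $\mathscr P\otimes$Borel graph. These families satisfy (P1)–(P3), because characteristics are Borel in the law and are preserved by conditioning and pasting; see [11, Thm 2.6], [12, §§3–4] and [2].

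Under a given $P$, stochastic calculus refers to the usual augmentation $(\mathcal G_t)$, and we often omit $P$. We write $\tilde\mu=\mu-\nu_t(dx)dt$, $\nu(u)=\int u\,d\nu$, and $*$ for integration against a random measure. A locally square-integrable martingale $N$ is *orthogonal* if $\langle N,X^c\rangle=0$ and $\langle N,u*\tilde\mu\rangle=0$ for all square-integrable predictable $u$.

**Data.** The terminal value $\xi$ is Borel. The generator $f_t(\omega,y,z,u,\theta)$ is defined for $u\in L^2(\nu)$ and is $\mathscr P\otimes$Borel measurable for each $u\in C_c(E)$. Put $f^0_s=f_s(0,0,0,\theta^P_s)$.

**(F)** There are $L\ge1$, $\delta\in(0,1)$ and a $\mathscr P\otimes$Borel function $\ell(t,\omega,\theta,x)\in[0,L]$, with $\nu(\ell^2)\le L^2$, such that

$$
\begin{aligned}
f(y,z,u,\theta)-f(y',z',u',\theta)\le{}& L|y-y'|+L|a^{1/2}(z-z')|\\
&+\nu\big(\ell\,(u-u')^++(\ell\wedge(1-\delta))(u-u')^-\big).
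\end{aligned}
$$

**(I)** For some $p>2$ and all $(t,\omega)$,

$$W(t,\omega):=\sup_{P\in\mathfrak P(t,\omega)}\mathbb E^P\Big[|\xi|^p+\int_t^T|f^0_s|^p\,ds\Big]<\infty .$$

Condition (F) is the usual Lipschitz and comparison condition. Since $C_c(E)$ is dense in $L^2(\nu)$, it also ensures that $f$ remains measurable when a jointly measurable $u$ is substituted. All these assumptions are in force throughout.

**Definition.** A *solution* consists of a universally adapted $Y$ and universally predictable $Z,U$ with the following properties. Under each $P\in\mathfrak P$, equation (1) holds for all $t$, with an orthogonal martingale $N^P$ and an *adapted* càdlàg nondecreasing $K^P$, both null at $0$. Moreover,

$$\sup_{P\in\mathfrak P}\mathbb E^P\Big[\sup_tY_t^2+\int_0^T\big(|a_t^{1/2}Z_t|^2+\nu_t(U_t^2)\big)dt+(N^P_T)^2+(K^P_T)^2\Big]<\infty. \tag{2}$$

Finally, for all $P\in\mathfrak P$, $t<T$ and jump times $\tau$,

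$$\inf\big\{\mathbb E^{P'}[K^{P'}_T-K^{P'}_t]:\ P'\in\mathfrak P,\ P'=P\text{ on }\mathcal F_{t+}\big\}=0,\tag{M1}$$

$$\inf\big\{\mathbb E^{P'}[\Delta K^{P'}_\tau1_{\{\tau<T\}}]:\ P'\in\mathfrak P,\ P'=P\text{ on }\mathcal F_\tau\big\}=0.\tag{M2}$$

Condition (M1) is the minimum condition of [8] in integrated form. Condition (M2) is automatic if the $K^P$ are predictable.

Let $y^P$ solve the ordinary BSDE under $P$, that is, (1) with $K=0$. Define

$$J(t,P)=\mathbb E^P[y^P_t],\qquad V(t,\omega)=\sup_{P\in\mathfrak P(t,\omega)}J(t,P).$$

Write $V_t=V(t,X)$, $W_t=W(t,X)$ and $\mathbb D=\{jT2^{-n}:0\le j\le 2^n,\ n\ge0\}$.

**Theorem 1 (model-free solution).** *Equation (1) has a solution, unique up to the null elements of the norms in (2). It satisfies $Y_t=\limsup_{r\downarrow t,\,r\in\mathbb D}V_r$ for $t<T$, and*

$$U_t(\omega,x)=V(t,\omega^{t,x})-V(t,\omega^{t,0}).\tag{3}$$

*Let $u^P$ be the jump integrand in the martingale part of $Y$ under $P$. Then $U$ is the smallest universally predictable function such that $U\ge u^P$, $\nu^P_t(dx)\,dt\,dP$-a.e., for every $P\in\mathfrak P$.*

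The $u^P$ are the law-dependent integrands of [17]. Formula (3) defines $U_t(x)$ for every $x$, and the next theorem shows that these values are meaningful even off the support of $\nu^P$.

For two triplets put

$$\beta(\theta',\theta)=b'-b-\int h\,d(\nu'-\nu),\qquad \mathsf d(\theta',\theta)=|a^{1/2}\lambda|^2+\int\big(\sqrt{d\nu'}-\sqrt{d\nu}\big)^2,$$

provided that $a'=a$, the last integral is finite, and $\beta(\theta',\theta)=a\lambda$ for some $\lambda$. Otherwise put $\mathsf d=\infty$. Finiteness of $\mathsf d$ is an equivalence relation, and it does not require $\nu'\ll\nu$.

If $\mathsf d<\infty$ and $u\in L^2(\nu)$ is bounded, Cauchy–Schwarz gives $u\in L^2(\nu')\cap L^1(|\nu'-\nu|)$. We can therefore define

$$g_t(y,z,u;\theta',\theta)=z\cdot\beta(\theta',\theta)+\int u\,d(\nu'-\nu)+f_t(y,z,u,\theta'),$$

$$H_t(y,z,u;\theta)=\sup\{g_t(y,z,u;\theta',\theta):\ \theta'\in\Theta_t,\ \mathsf d(\theta',\theta)<\infty\}.$$

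We say that the data are *bounded* if $\xi$ and $f(0,0,0,\cdot)$ are bounded.

**Theorem 2 (Hamiltonian inequality).** *Let $\mathfrak P$ be a constraint family.*

*(a) The solution satisfies (1) with $N^P=0$.*

*(b) If the data are bounded, then with this choice the following process is nondecreasing:*

$$\bar K^P_t=K^P_t-\int_0^t\big[H_s(Y_s,Z_s,U_s;\theta^P_s)-f_s(Y_s,Z_s,U_s,\theta^P_s)\big]ds .$$

To remove $\theta^P$ from the equation, we need a common reference.

**(R)** There is a Lévy measure $\nu^\circ$ such that $\mathsf d(\theta,(0,a,\nu^\circ))\le L$ for all $\theta=(b,a,\nu)\in\Theta_t(\omega)$ and all $(t,\omega)$.

For $\nu^\circ=0$, this allows jumps of bounded intensity with arbitrary, mutually singular size distributions.

Put $H^\circ_t(y,z,u,a)=H_t(y,z,u;(0,a,\nu^\circ))$, and let $\hat a$ be the pathwise density of $[X]^c$. Integrals against $\mu^\circ=\mu-\nu^\circ(dx)dt$ are limits in probability of the integrals over $\{|x|>1/m\}$. Put $X^\circ=X-(x-h)*\mu-h*\mu^\circ$.

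**Theorem 3.** *Consider a constraint family satisfying (R), and bounded data.*

*(a) Under every $P\in\mathfrak P$,*

$$Y_t=\xi+\int_t^TH^\circ_s(Y_s,Z_s,U_s,\hat a_s)\,ds-\int_t^TZ_s\,dX^\circ_s-\int_t^T\!\!\int U_s(x)\,\mu^\circ(ds,dx)+\bar K_T-\bar K_t,\tag{4}$$

*where $\bar K=\bar K^P$ is nondecreasing and satisfies (M1) and (M2).*

*(b) If all triplets in $\Theta$ have the same constant matrix $a$ and satisfy $\nu^\circ\le L\nu$, then $\bar K=0$ and $Y_0=V_0$.*

*(c) Let $f=\min_{\alpha\in\mathcal A}f^\alpha$, with $\mathcal A$ compact metric. Suppose that the $f^\alpha$ satisfy (F) and the boundedness assumption uniformly in $\alpha$. Suppose also that they are continuous in $\alpha$, uniformly over the admissible $(b,\nu)$. Assume Isaacs' condition $H^\circ=\min_\alpha H^{\circ,\alpha}$, where $H^{\circ,\alpha}$ is built from $f^\alpha$. Then there is a universally predictable control $\alpha^*$ such that*

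$$\sup_{P\in\mathfrak P}\mathbb E^P[y_0^{P,\alpha^*}]=\sup_{P\in\mathfrak P}\ \inf_\alpha\ \mathbb E^P[y_0^{P,\alpha}]=V_0 .$$

*Here $\alpha$ ranges over predictable controls, and $y^{P,\alpha}$ solves the BSDE with generator $f^{\alpha_t}$.*

For example, let $X$ be a Brownian motion $X^\circ$ plus jumps whose Lévy measure ranges over a nonempty Borel set $\mathcal V$ of measures of mass at most $L$. By (b), every bounded Borel $\xi$ satisfies, under every $P$,

$$\xi=\sup_{P'}\mathbb E^{P'}[\xi]+\int_0^TZ_s\,dX_s^\circ+\sum_{s\le T}U_s(\Delta X_s)-\int_0^T\sup_{\nu\in\mathcal V}\nu(U_s)\,ds .$$

**Theorem 4 (when $K$ can be predictable).**

*(a) The following are equivalent:*

1. *There is a solution with all $K^P$ predictable.*
2. *One universally predictable function is a version of every $u^P$.*
3. *$\mathbb E^P[Y_\tau|\mathcal F_\tau]=V_\tau$ for all $P\in\mathfrak P$ and all jump times $\tau$.*

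*(b) These properties can fail for a constraint family of martingale laws with constant $\Theta$, $f=0$ and bounded $\xi$.*

*(c) Consider a constraint family with $\Theta$ independent of $\omega$. Suppose that $\xi$ and $f$ are uniformly continuous in $\omega$ for the supremum norm, uniformly in the other variables. Then (1) holds with $N^P=0$ and $K^P$ predictable.*

## 3. Facts under one law

Fix $P$. Since $X$ does not jump at predictable times, $\mathcal F_t=\mathcal G_{t-}$ up to null sets for $t>0$. For the same reason, predictable càdlàg processes do not jump at the jump times of $X$.

We use two known results.

- Every square-integrable martingale is uniquely of the form $M_0+\int z\,dX^c+u*\tilde\mu+N$ with $N$ orthogonal [6, III.4.11, III.4.24].
- With square-integrable data, the BSDE and the BSDE reflected on a càdlàg obstacle have unique square-integrable solutions. The BSDE solution is the limit of the Picard iterates and is continuous in $L^2$ with respect to the data [15].

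Let $\mathcal E_{\sigma,\tau}(\eta)$ be the value at $\sigma$ of the BSDE with terminal value $\eta$ at $\tau$. Stability gives $\mathcal E_{\sigma_n,\tau_n}(\eta_n)\to\mathcal E_{\sigma,\tau}(\eta)$ in $L^2$ when $\sigma_n\downarrow\sigma$, $\tau_n\downarrow\tau$ and $\eta_n\to\eta$ in $L^2$.

A *supersolution* on $[0,\tau]$ is a square-integrable $(y,z,u,N,K)$ with the dynamics (1), where $K$ is adapted and nondecreasing. Constants $C$ never depend on $P$. The next lemma is standard.

**Lemma 5.**

*(a) If $y$ is a supersolution on $[0,\tau]$ and $\sigma\le\tau$, then*

$$y_\sigma-\mathcal E_{\sigma,\tau}(\eta)=\mathbb E\Big[\Lambda_\tau(y_\tau-\eta)+\int_{(\sigma,\tau]}\Lambda_s\,dK_s\,\Big|\,\mathcal G_\sigma\Big].\tag{5}$$

*Here $\Lambda>0$, and each conditional moment of $\sup\Lambda$ and $\sup\Lambda^{-1}$ is bounded by a constant. In particular, comparison holds. Also*

$$|\mathcal E_{\sigma,\tau}(\eta)|^2\le C\,\mathbb E\Big[\eta^2+\int_\sigma^\tau|f^0_s|^2ds\,\Big|\,\mathcal G_\sigma\Big].$$

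*(b) If $K$ is predictable, the squared norms of $z,u,N,K$ are at most $C\,\mathbb E[\sup y^2+\int|f^0|^2ds]$.*

*(c) Let $S$ be càdlàg and adapted, with $\sup|S|\in L^2$. If $S_\sigma\ge\mathcal E_{\sigma,\sigma'}(S_{\sigma'})$ for all stopping times $\sigma\le\sigma'\le\tau$, then $S$ is a supersolution on $[0,\tau]$ with predictable $K$.*

*Proof.* (a) By (F), the difference of the generators can be written as

$$c(y-y')+\lambda\cdot a(z-z')+\nu(\gamma(u-u')),$$

with $|c|,|a^{1/2}\lambda|\le L$ and $-(\ell\wedge(1-\delta))\le\gamma\le\ell$. To obtain $\gamma$, interpolate between the upper and lower bounds given by (F).

Let $\Lambda$ be the stochastic exponential of $\int c\,ds+\int\lambda\,dX^c+\gamma*\tilde\mu$, started at $\sigma$. Itô's formula gives (5), because $\Lambda_-dK+d[\Lambda,K]=\Lambda\,dK$. The moment bounds follow from Doob's inequality and from $|(1+x)^q-1-qx|\le C_qx^2$ on $[-1+\delta,L]$, for each real $q$. Linearizing around $(0,0,0)$ gives the last estimate.

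(b) Apply Itô's formula to $y^2$. As $K$ is predictable, its bracket with the martingale part has mean zero. Use $2\int y_-dK\le\varepsilon^{-1}\sup y^2+\varepsilon K_T^2$, estimate $K_T$ from the equation, and take $\varepsilon$ small.

(c) We use the argument of [19]. Let $\bar S\ge S$ solve the BSDE reflected on $S$, with $\bar S_\tau=S_\tau$. Put $\sigma_\varepsilon=\inf\{s\ge\sigma:\bar S_s\le S_s+\varepsilon\}$. There is no reflection on $(\sigma,\sigma_\varepsilon]$, so

$$\bar S_\sigma=\mathcal E_{\sigma,\sigma_\varepsilon}(\bar S_{\sigma_\varepsilon})\le S_\sigma+C\varepsilon .$$

Hence $\bar S=S$. ∎

The distinction between $\mathcal F_\tau$ and $\mathcal G_\tau$ is central to what follows.

**Lemma 6.**

*(a) If a square-integrable martingale $M$ has jump integrand $u$, then $u_\tau(\Delta X_\tau)=\mathbb E[\Delta M_\tau|\mathcal F_\tau]$ at every jump time $\tau$.*

*(b) If $\tau$ is raw, $\eta\in L^2(\mathcal G_\tau)$ and $\mathbb E[\eta|\mathcal F_\tau]=0$, then $\eta1_{[\tau,T]}$ is an orthogonal martingale.*

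*Proof.* (a) For $\tau=\tau_{m,k}$, put $B_{m,k}=(\tau_{m,k-1},\tau_{m,k}]\times\{|x|>1/m\}$. For bounded Borel $\phi$, the function $\chi=\phi(t,\omega^{t,x})1_{B_{m,k}}$ is predictable. Therefore

$$\mathbb E[\Delta M_\tau\,\phi(\tau,X^\tau);\tau<T]=\mathbb E\big[[M,\chi*\tilde\mu]_T\big]=\mathbb E[u_\tau(\Delta X_\tau)\,\phi(\tau,X^\tau);\tau<T].$$

(b) If $A\in\mathcal F_{s+}$, then $A\cap\{s<\tau\le t\}\in\mathcal F_\tau$. So the process is a martingale, and it has finite variation. Its bracket with $u*\tilde\mu$ has the same form, with $\eta$ multiplied by an $\mathcal F_\tau$-measurable variable. That bracket is therefore also a martingale. ∎

For raw times $\sigma\le\tau$, put $\mathcal R^P_{\sigma,\tau}(\eta)=\mathbb E[\mathcal E_{\sigma,\tau}(\eta)|\mathcal F_\sigma]$. By Lemma 6(b), replacing $\eta$ by $\mathbb E[\eta|\mathcal F_\tau]$ changes neither the solution before $\tau$ nor $\mathcal R^P_{\sigma,\tau}(\eta)$. For $\mathcal F_\tau$-measurable $\eta$, the Picard iterates, and hence the solution, depend only on $P|_{\mathcal F_\tau}$.

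## 4. The value function

We need dynamic programming jointly in time and at stopping times, so we include the proofs.

**Lemma 7.** *The function $J$ is Borel. Moreover, let $\sigma\le\tau$ be raw, let $\eta\in L^2(\mathcal F_\tau)$, and let $(P_\omega)$ be the conditional laws of $P$ given $\mathcal F_\sigma$. Then*

$$\mathcal R^P_{\sigma,\tau}(\eta)(\omega)=\mathcal R^{P_\omega}_{\sigma(\omega),\tau}(\eta)\quad\text{for a.e. }\omega.$$

*Proof.* The set of $(t,P)$ for which $\theta^P$ exists after $t$ is Borel, and $\theta^P$ has a jointly Borel version [11, Thm 2.6]. Conditional expectations and limits in probability of jointly Borel variables have jointly Borel versions [11, §3].

Suppose that a Picard iterate $(y,z,u)$ is jointly Borel in $(t,P)$ and its other arguments. Then so is the càdlàg martingale

$$M_s=\mathbb E^P\Big[\xi+\int_t^Tf_r(y_r,z_r,u_r,\theta_r^P)\,dr\,\Big|\,\mathcal G_s\Big],$$

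and so is $\langle M,X^c\rangle=[M,X]-\sum\Delta M\Delta X$. This gives jointly Borel versions of the next $y$ and $z$.

The next $u$ is the density of $B\mapsto\mathbb E^P[(\Delta M1_B)*\mu_T]$ with respect to $B\mapsto\mathbb E^P[1_B*\mu_T]$, on the countably generated σ-field $\mathscr P\otimes\mathcal B(E)$. Both measures are Borel in $(t,P)$ and finite on each $B_{m,k}$. Doob's measurable Radon–Nikodym theorem [3, V.58] gives a jointly measurable density. Thus $J$ is a limit of Borel functions.

For the second claim, take Borel versions of the solution under $P$. Under almost every $P_\omega$, after time $\sigma(\omega)$, the characteristics are unchanged and any given countable family of local martingales remains such [12, §3]. The stochastic integrals are unchanged, being a.s. limits of elementary ones. Orthogonality is preserved, because it says that $NX^c$ and $N(\phi*\tilde\mu)$ are local martingales for $\phi$ in a countable dense subset of $C_c(E)$. So the same processes solve the BSDE under $P_\omega$, and uniqueness gives the claim. ∎

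**Lemma 8.** *$V$ is upper semianalytic. Let $P\in\mathfrak P$ and let $\sigma\le\tau$ be raw.*

*(a) $-CW_\tau^{1/p}\le\mathbb E^P[y^P_\tau|\mathcal F_\tau]\le V_\tau\le CW_\tau^{1/p}$.*

*(b) For each $\varepsilon>0$ there is $P^\varepsilon\in\mathfrak P$, equal to $P$ on $\mathcal F_\tau$, with $\mathbb E^{P^\varepsilon}[y_\tau^{P^\varepsilon}|\mathcal F_\tau]\ge V_\tau-\varepsilon$.*

*(c) $\mathcal R^P_{\sigma,\tau}(V_\tau)\le V_\sigma$.*

*(d) Let $\Xi$ be the supremum of $W_\rho^{1/p}$ over all dyadic times and jump times $\rho$. Then $\sup_P\mathbb E^P[\Xi^q]<\infty$ for $q<p$.*

*Proof.* By (P1), Lemma 7 and [1, Props. 7.47, 7.50], $V$ and $W$ are upper semianalytic and have universally measurable $\varepsilon$-optimal selectors.

Part (a) follows from (P2) and Lemmas 5(a) and 7. For (b), evaluate the selector at $(\tau,X^\tau)$, take an $\mathcal F_\tau$-measurable version, and use (P3). These arguments apply to any $P\in\mathfrak P(t,\omega)$. The same pasting gives $\mathbb E^P[W_\tau]\le W(t,\omega)$, so $V_\tau\in L^p(P)$.

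For $P\in\mathfrak P(t,\omega)$, the remarks after Lemma 6 give

$$V(t,\omega)\ge J(t,P^\varepsilon)=\mathcal R^P_{t,\tau}\big(\mathbb E^{P^\varepsilon}[y^{P^\varepsilon}_\tau|\mathcal F_\tau]\big)\ge\mathcal R^P_{t,\tau}(V_\tau)-C\varepsilon .$$

Let $\varepsilon\to0$ and apply this to the conditional laws given $\mathcal F_\sigma$. By (P2) and Lemma 7, we obtain (c).

Among finitely many raw times $\rho_i$, the first at which $W_{\rho_i}>c$, or $T$ if there is none, is a.s. equal to a raw time. Hence $P(\max_iW_{\rho_i}>c)\le W(0,0)/c$. This proves (d). ∎

Define $Y$ as in Theorem 1, with $Y_T=\xi$.

**Lemma 9.** *Under each $P\in\mathfrak P$, the process $Y$ is a.s. càdlàg, and the following hold.*

*(a) $Y\ge y^P$, and $\mathbb E[Y_\tau|\mathcal F_\tau]\le V_\tau$ for every raw $\tau$.*

*(b) If $\tau$ is a jump time or $\tau=T$, then*

$$Y^{(\tau)}=Y1_{[0,\tau)}+V_\tau1_{[\tau,T]}$$

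*is a supersolution on $[0,\tau]$ with predictable nondecreasing part.*

*(c) $V(t,X^{t,0})=Y_{t-}$, both $dt\,dP$-a.e. and at every jump time.*

*Proof.* On a dyadic grid $(t_j)$, set $y^n_s=\mathcal E_{s,t_{j+1}}(V_{t_{j+1}})$ for $s\in[t_j,t_{j+1})$, and $y^n_T=\xi$. By Lemma 8(c),

$$k_j:=V_{t_j}-\mathbb E[y^n_{t_j}|\mathcal F_{t_j}]\ge0 .$$

By Lemma 6(b), $y^n$ is a supersolution whose predictable nondecreasing part has jumps $k_j$, $j\ge1$. Lemmas 5(a) and 8(d) and Doob's inequality bound $\sup|y^n|$ in $L^2$, uniformly in $n$. Lemma 5(b) then bounds

$$\sum_j\mathbb E\big|\mathbb E[V_{t_{j+1}}-V_{t_j}|\mathcal F_{t_j}]\big|\le\mathbb E\Big[\sum_jk_j+\int_0^T|f_s(y^n_s,z^n_s,u^n_s,\theta_s)|\,ds\Big].$$

So $(V_r)_{r\in\mathbb D}$ is a quasimartingale. Almost surely it has one-sided limits everywhere, and $Y$ is càdlàg. The limits below also hold in $L^2$, by Lemma 8(d).

(a) For $A\in\mathcal F_{t+}$ and dyadic $r>t$, we have $\mathbb E[1_AV_r]\ge\mathbb E[1_Ay^P_r]$. Letting $r\downarrow t$ gives $Y\ge y^P$. Next let $\tau_n$ be the first point of the $n$-th grid strictly after $\tau$, capped at $T$. Pass to the limit in $V_\tau\ge\mathcal R_{\tau,\tau_n}(V_{\tau_n})$.

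(b) Let $\sigma\le\sigma'\le\tau$ be stopping times. We may take them to be $(\mathcal F_{t+})$-stopping times. Let $\sigma_n,\sigma'_n$ be their strict upper dyadic approximations, capped at $\tau$. These are raw times, with $V_{\sigma_n}\to Y^{(\tau)}_\sigma$ and $V_{\sigma'_n}\to Y^{(\tau)}_{\sigma'}$.

For $A\in\mathcal F_{\sigma+}$, the set $A\cap\{\sigma<\tau\}$ belongs to $\mathcal F_{\sigma_n}$. Integrate $V_{\sigma_n}\ge\mathcal R_{\sigma_n,\sigma'_n}(V_{\sigma'_n})$ over this set and pass to the limit. This gives

$$Y^{(\tau)}_\sigma\ge\mathcal E_{\sigma,\sigma'}(Y^{(\tau)}_{\sigma'})\quad\text{on }\{\sigma<\tau\}.$$

On $\{\sigma=\tau\}$ the inequality is trivial. Now apply Lemma 5(c).

(c) Let $r\uparrow t$ in $V_r\ge\mathcal R_{r,t}(V_t)$. Since $\mathcal F_t=\mathcal F_{t-}$ up to null sets, we get, using (a),

$$Y_{t-}\ge V_t\ge\mathbb E[Y_t|\mathcal F_t].$$

For all but countably many $t$, we have $Y_t=Y_{t-}$ a.s. Also $X^{t,0}=X^t$ a.s. This proves the first claim. The exceptional set is contained in a predictable $dt\,dP$-null set, and $\mu$ does not charge such a set. ∎

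## 5. Proof of Theorem 1

By Lemma 9(b) with $\tau=T$, under each $P$ the process $Y$ is a supersolution with components $(z^P,u^P,N^P,k^P)$, where $k^P$ is predictable. By Lemmas 5(b) and 8(d), their norms are bounded uniformly in $P$.

The aggregation of $z^P$ is known [17, 19]. Construct $[Y,X]$ and $[X]$ pathwise as in [7], and let $c_t$ and $\hat a_t$ be the left derivatives of their continuous parts. Set them to zero where they are undefined, and put $Z=\hat a^{\oplus}c$, using the pseudo-inverse. Then $Z_t$ is a Borel function of $t$, $\omega^{t,0}$ and $(V(r,\omega^{t,0}))_{r\in\mathbb D}$. So $Z$ is universally predictable, and $aZ=az^P$ a.e.

Define $U$ by (3). It is universally predictable. Fix $P$, put $D=U-u^P$, and abbreviate $f(u)=f_t(Y_t,Z_t,u_t,\theta^P_t)$.

**Step 1: $D\ge0$.** At a jump time $\tau$, Lemmas 9(c) and 6(a) give

$$U_\tau(\Delta X_\tau)=V_\tau-Y_{\tau-},\qquad u^P_\tau(\Delta X_\tau)=\mathbb E[Y_\tau|\mathcal F_\tau]-Y_{\tau-}.\tag{6}$$

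By Lemmas 9(a) and 8(a),

$$0\le D_\tau(\Delta X_\tau)=V_\tau-\mathbb E[Y_\tau|\mathcal F_\tau]\le V_\tau-\mathbb E[y^P_\tau|\mathcal F_\tau]\le C\,\Xi.\tag{7}$$

The jump times exhaust $\mu$, so $D\ge0$, $\nu_t(dx)\,dt\,dP$-a.e.

**Step 2: $k^P$ pays for replacing $u^P$ by $U$.** Let $\tau=\tau_{m,k}$ and $B=B_{m,k}$. On $[0,\tau]$,

$$Y^{(\tau)}=Y+(D1_B)*\mu+\big(\mathbb E[Y_\tau|\mathcal F_\tau]-Y_\tau\big)1_{[\tau,T]}.$$

The last term is an orthogonal martingale by Lemma 6(b). Hence $Y^{(\tau)}$ has integrands $Z$ and $u^P+D1_B$. Its predictable finite variation part has differential

$$-f(u^P)\,dt-dk^P+\nu(D1_B)\,dt .$$

By Lemma 9(b) and uniqueness of the canonical decomposition, this is at most $-f(u^P+D1_B)\,dt$.

Put $D^m=D1_{\{|x|>1/m\}}$. The intervals $(\tau_{m,k-1},\tau_{m,k}]$, $k\ge1$, cover $(0,T]$. Therefore

$$dk^P\ \ge\ \big[\nu(D^m)+f(u^P+D^m)-f(u^P)\big]dt\ \ge\ \delta\,\nu(D^m)\,dt,\tag{8}$$

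where the second inequality follows from (F).

**Step 3: integrability.** Put $D'=D^m1_{(0,\tau_{m,k}]}$ and $v^2=\mathbb E[D'^2*\mu_T]$, which is finite by (7). By (7) and (8),

$$v^2\le C\|\Xi\|_2\,\|D'*\mu_T\|_2\le C\|\Xi\|_2\big(v+\delta^{-1}\|k^P_T\|_2\big).$$

So $v$ is bounded uniformly in $m$, $k$ and $P$. By monotone convergence, $\mathbb E[D^2*\mu_T]$ and $\|D*\mu_T\|_2$ are bounded uniformly in $P$.

We may now let $m\to\infty$ in (8). This shows that

$$A^P=k^P-\int_0^\cdot\big[\nu(D)+f(U)-f(u^P)\big]dt$$

is nondecreasing and at most $k^P$. Put

$$K^P=A^P+D*\mu.\tag{9}$$

Substituting $u^P=U-D$ in the dynamics of $Y$ gives exactly (1). The bounds just obtained give (2).

**Step 4: minimality.** At a jump time, take $P^\varepsilon$ from Lemma 8(b). Equations (7) and (9) under $P^\varepsilon$ give $\Delta K^{P^\varepsilon}_\tau\le\varepsilon$. This proves (M2).

For (M1), apply Lemma 8(b) at a dyadic time $r>t$. Then $y_t^{P^\varepsilon}\ge\mathcal E^P_{t,r}(V_r)-C\varepsilon$, and $\mathcal E^P_{t,r}(V_r)\to Y_t$ in $L^2$ as $r\downarrow t$. So $\mathbb E^{P^\varepsilon}[Y_t-y^{P^\varepsilon}_t]$ can be made arbitrarily small.

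Under any $P'\in\mathfrak P$ and for any stopping time $\sigma$, put $\kappa=K^{P'}_T-K^{P'}_\sigma$. By Cauchy–Schwarz, (5) and (2),

$$\mathbb E^{P'}[\kappa]^2\le\mathbb E^{P'}[\kappa\inf\Lambda]\ \mathbb E^{P'}[\kappa\sup\Lambda^{-1}]\le C\,\mathbb E^{P'}[Y_\sigma-y^{P'}_\sigma].\tag{10}$$

This proves (M1).

**Step 5: $U$ is the least upper bound.** Let $U'$ be universally predictable and dominate every $u^P$. At a jump time, (7) under $P^\varepsilon$ gives

$$U'_\tau(\Delta X_\tau)\ge U_\tau(\Delta X_\tau)-\varepsilon\qquad P^\varepsilon\text{-a.s.}$$

Both sides are measurable for the universal completion of $\mathcal F_\tau$, on which $P^\varepsilon=P$. Hence $U'\ge U$ a.e. under $P$.

**Step 6: uniqueness.** Let $(Y',Z',U')$ be a solution, with nondecreasing processes $K'$. If $P'=P$ on $\mathcal F_{t+}$, then $Y'_t$ has a common $\mathcal F_{t+}$-measurable version under both laws: take a version under $(P+P')/2$. By (5), $Y'_t\ge y^{P'}_t$. By (5), Hölder's inequality and (2),

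$$\mathbb E^{P'}[Y'_t-y_t^{P'}]\le C\|K'_T-K'_t\|_{L^{3/2}(P')}\le C\,\mathbb E^{P'}[K'_T-K'_t]^{1/3}.$$

By (M1), $Y'_t$ is the $P$-essential supremum of these $y_t^{P'}$. So $Y'=Y$. Taking brackets with $X^c$ gives $aZ'=aZ$.

Finally, Lemma 6(a) applied to (1) gives, under every $P$ and at every jump time,

$$(U'-u^P)_\tau(\Delta X_\tau)=\mathbb E^P[\Delta K'_\tau|\mathcal F_\tau]\ge0 .$$

So $U'\ge U$ by Step 5. If $P'=P$ on $\mathcal F_\tau$, then $U\ge u^{P'}$ yields

$$\mathbb E^{P'}[\Delta K'_\tau;\tau<T]\ge\mathbb E^P[(U'-U)_\tau(\Delta X_\tau);\tau<T].$$

Condition (M2) now forces $U'=U$. ∎

## 6. Proof of Theorem 2

### Part (a)

Fix $P$ and put $\kappa=K^P-N^P$. It suffices to show that $\kappa$ is nondecreasing. Indeed, replacing $(N^P,K^P)$ by $(0,\kappa)$ preserves (2), and by Lemma 6(a) it leaves the expectations in (M1) and (M2) unchanged.

Call $P'\sim P$ a *neutral change* if its density process is locally bounded and orthogonal. By Girsanov's theorem [6, III.3.24], $\theta^{P'}=\theta^P$. Hence $P'\in\mathfrak P$, the integrals in (1) are unchanged, and $\kappa=K^{P'}-N^{P'}$.

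**Step 1: the jump times of $X$.** For raw $\tau$, put $\phi=\varepsilon+1_{\{Y_\tau>V_\tau\}}$. By Lemma 6(b), the density $\phi/\mathbb E[\phi|\mathcal F_\tau]$ defines a neutral change. Lemma 9(a) under this law gives $\mathbb E[\phi\,(Y_\tau-V_\tau)|\mathcal F_\tau]\le0$. Letting $\varepsilon\to0$, we obtain

$$Y_\tau\le V_\tau\quad\text{a.s., for every raw }\tau.\tag{11}$$

By (1) and (6), $\Delta\kappa_\tau=V_\tau-Y_\tau\ge0$ at jump times. Let $S$ be the running sum of these jumps, and put $R=\kappa-S$.

By (7), $S-D*\mu$ is a martingale of integrable variation. By (9), $R$ is then a submartingale. The same argument applies under every neutral change. Moreover, $R$ has no common jumps with $X$, and $\langle R^c,X^c\rangle=0$, where $R^c$ is its continuous martingale part. It remains to show that $R$ is nondecreasing.

**Step 2: predictable times.** For predictable $\sigma$, put $\phi=\varepsilon+1_{\{\Delta R_\sigma<0\}}$. The density $\phi/\mathbb E[\phi|\mathcal G_{\sigma-}]$ defines a neutral change, since $\Delta X_\sigma=0$. Thus $\mathbb E[\phi\,\Delta R_\sigma|\mathcal G_{\sigma-}]\ge0$. Letting $\varepsilon\to0$ gives $\Delta R_\sigma\ge0$.

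**Step 3: the remainder.** Let $A$ be the predictable part of $R$ under $P$. Let $\eta(dt,dr)$ count the totally inaccessible jumps of $R$, and let $\eta^p$ be its compensator. Put $\rho(r)=n$ for $r<-\varepsilon$, $\rho(r)=1/n$ for $r>\varepsilon$, and $\rho(r)=1$ otherwise.

After localization, the stochastic exponential of $-nR^c+(\rho-1)*(\eta-\eta^p)$ defines a neutral change. By Girsanov's theorem, the process

$$A-n\langle R^c\rangle+\big(r(\rho(r)-1)\big)*\eta^p$$

is therefore nondecreasing.

Let $n\to\infty$ and then $\varepsilon\to0$. We find that $R^c=0$, that $\eta$ does not charge $\{r<0\}$, and that $A-r*\eta^p$ is nondecreasing. With Step 2, all jumps of $R$ are nonnegative and summable. It follows that

$$R=\sum_{s\le\cdot}\Delta R_s+\Big(A-\sum_{s\le\cdot}\Delta A_s-r*\eta^p\Big),$$

because the difference of the two sides is a local martingale that is both continuous and purely discontinuous. Both terms on the right are nondecreasing. ∎

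### Part (b)

From now on $N^P=0$. For bounded data, $V$ and $U$ are bounded. Since $U$ need not be Borel in $x$, we first settle measurability.

**Lemma 10.** *Let $m$ be a finite measure on $\mathscr P$. Let $y,z,\theta$ be universally predictable, with $U_t\in L^2(\nu_t)$ $m$-a.e. Outside a predictable $m$-null set, the function*

$$(t,\omega,\theta')\mapsto g_t(y_t,z_t,U_t;\theta',\theta_t)$$

*is upper semianalytic on the Borel set $\{\theta'\in\Theta_t,\ \mathsf d(\theta',\theta_t)<\infty\}$. Hence $H_t(y_t,z_t,U_t;\theta_t)$ is $m$-measurable. Where it exceeds $-\infty$, it has predictable near-optimal selectors, $m$-a.e.*

*Proof.* After removing a null set, we may assume that $y$, $z$, $\theta$ and $V(t,\omega^{t,0})$ are predictable. We may also assume that $U_t=U^0_t$ $\nu_t$-a.e., for a predictable $U^0$. Then $U$ is upper semianalytic.

Let $(\phi_j)$ be a countable dense subset of $C_c(E)$. For $c\in\mathbb N^{\mathbb N}$, let $u_c$ be $\limsup_n\phi_{c_n}$ truncated at $\pm\sup|U|$. For each $(t,\omega,\theta')$, some $u_c$ equals $U_t$ $(\nu_t+\nu')$-a.e.

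By (F), $g$ is nondecreasing in $u$ among functions that agree $\nu_t$-a.e. Hence

$$g(U_t)=\sup\{g(u_c):\ u_c=U^0_t\ \ \nu_t\text{-a.e.},\ \ u_c\le U_t\ \ \nu'\text{-a.e.}\}.$$

The objective and the first constraint are Borel. The second constraint reads

$$\int\big((U_t-u_c)\wedge0\big)(1\wedge|x|^2)\,d\nu'\ge0,$$

and it defines an analytic set by [1, Prop. 7.48]. The claims follow from [1, Props. 7.47, 7.50]. ∎

Fix $P$ and write $\theta=\theta^P$. Let $\theta'$ be a predictable selection of $\Theta$ for which $\mathsf d(\theta',\theta)$ and

$$G_t=g_t(Y_t,Z_t,U_t;\theta'_t,\theta_t)-f_t(Y_t,Z_t,U_t,\theta_t)$$

are bounded. We claim that

$$dK^P\ge G_t\,dt.\tag{12}$$

This implies (b). Indeed, take near-optimal selectors from Lemma 10, and replace them by $\theta$ where $\mathsf d+|G|$ is large. Then (12) shows that the density of the absolutely continuous part of $dK^P$ is at least $H-f$.

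To prove (12), we build a law $P'\in\mathfrak P$ that uses $\theta'$, and compare (1) under $P$ and $P'$ along the same paths.

**Step 1: the absolutely continuous change.** Write $\beta(\theta',\theta)=a\lambda$ and $\nu'=\rho\nu+\nu^s$, with $\lambda$ and $\rho$ predictable. Here $\nu^s$ is carried by a predictable set $\Sigma$ whose sections are $\nu$-null. The quantities $|a^{1/2}\lambda|$, $\nu((\sqrt\rho-1)^2)$ and $\nu^s(E)$ are bounded.

By [6, II.1.33], the local martingale $\int\lambda\,dX^c+(\rho-1)*\tilde\mu$ is well defined. Let $\Lambda\ge0$ be its stochastic exponential. Setting $\theta'=\theta$ after a localizing time, we may assume that $\Lambda$ is a martingale. Under $Q=\Lambda_T\cdot P$, the characteristics of $X$ are $(b'-\nu^s(h),\,a,\,\rho\nu)$.

**Step 2: the singular jumps.** On an extension of $(\Omega,Q)$, let $(\zeta,\chi)$ be the first point of a point process which, given $X$, is Poisson with intensity $\nu^s_t(dx)dt$. Put $\zeta=\infty$ if there is no such point.

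Let $X'$ follow $X$ before $\zeta$ and jump by $\chi$ at $\zeta$. Afterwards, let it follow a measurably selected law in $\mathfrak P(\zeta,X^{\zeta,\chi})$. Up to $\zeta$, the process $X'$ has characteristics $\theta'$.

The time $\zeta$ is the first time at which $(t,X',\Delta X'_t)\in\Sigma$. So it is a raw stopping time of $X'$, and $\theta'$ also gives the characteristics up to $\zeta$ in the filtration of $X'$. By pasting [12, §4], the law $P'$ of $X'$ belongs to $\mathfrak P$.

**Step 3: comparison.** Before $\zeta$, the functionals $Y,Z,U$ take the same values on $X'$ as on $X$. On that interval, passing from $P$ to $P'$ subtracts $\int Z\cdot\beta\,dt$ from the continuous stochastic integral. It subtracts $\int\!\int U\,d(\nu'-\nu)\,dt$ from the compensated jump integral, as one sees by restricting to $|x|>1/m$ and passing to the limit.

Equation (1), with $N=0$ under both laws, therefore gives

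$$K^{P'}_t(X')=K^P_t(X)-\int_0^tG_s\,ds,\qquad t<\zeta .$$

Given $X$, the event $\{\zeta=\infty\}$ has positive probability. So $K^P-\int G\,ds$ is nondecreasing $Q$-a.s. It is thus nondecreasing on $[0,t]$, $P$-a.s. on $\{\Lambda_t>0\}$.

The process $\Lambda$ vanishes only from the first jump at which $\rho=0$. There are finitely many such jumps, because $\nu(\{\rho=0\})$ is bounded. Repeat the argument with $\theta'$ replaced by $\theta$ on $[0,s]$, for each rational $s$. This gives (12) outside a finite set of times, and hence everywhere. ∎

## 7. Proof of Theorem 3

**(a)** Put $\theta^\circ=(0,\hat a,\nu^\circ)$ and $\beta=\beta(\theta^P,\theta^\circ)$. Under $P$,

$$X^\circ=X^{c,P}+\int\beta\,dt,\qquad U*\mu^\circ=U*\tilde\mu^P+\int\!\!\int U\,d(\nu^P-\nu^\circ)\,dt .$$

The definition of $g$ gives

$$H^\circ(y,z,u,\hat a)=H(y,z,u;\theta^P)+z\cdot\beta+\int u\,d(\nu^P-\nu^\circ).\tag{13}$$

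Substituting these identities in (1) yields (4). By Theorem 2, $0\le d\bar K\le dK^P$, so $\bar K$ satisfies (M1) and (M2).

**(b)** Fix $P$ and a raw time $\tau$. Let $P'\in\mathfrak P$ agree with $P$ on $\mathcal F_\tau$. Write $\beta(\theta^{P'},\theta^\circ)=a\lambda$ and $\rho=d\nu^\circ/d\nu^{P'}\le L$. Let $\Lambda^{P'}$ be the stochastic exponential, started at $\tau$, of $-\int\lambda\,dX^c+(\rho-1)*\tilde\mu$. By (R), it is a martingale bounded in $L^2(P')$, uniformly in $P'$.

Under $\Lambda^{P'}_T\cdot P'$, the process $X$ has the constant triplet $\theta^\circ$ after $\tau$. It therefore continues as an independent Lévy process. So this measure is the same law $P^\circ$ for every such $P'$. Since $P^\circ\ll P'$, equation (4) defines the same process $\bar K$ under $P^\circ$, whichever $P'$ is used.

Put $\eta=V_\tau-Y_\tau+\bar K_T-\bar K_\tau$, which is nonnegative by (11). Take $P^\varepsilon$ from Lemma 8(b). Then $\mathbb E^{P^\varepsilon}[V_\tau-y_\tau^{P^\varepsilon}]\le\varepsilon$, and (10) gives $\mathbb E^{P^\varepsilon}[\eta]\le\varepsilon+C\sqrt\varepsilon$. Hence

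$$\mathbb E^{P^\circ}[\sqrt\eta\,]\le C\,\mathbb E^{P^\varepsilon}[\eta]^{1/2}\to0,$$

so $\eta=0$ $P^\circ$-a.s.

Now take $P'=P$. Since $\Lambda^P_\tau=1$, we get $Y_\tau=V_\tau$ $P$-a.s. In particular $Y_0=V_0$, and $\Delta\bar K_\tau=V_\tau-Y_\tau=0$ at every jump time.

Taking $\tau=s$ rational, we also get $\bar K_t=\bar K_s$ on $\{\Lambda^P_t>0\}$ for $t\ge s$. So $\bar K$ is constant between the finitely many jumps at which $\rho=0$. It does not jump at those times, and therefore $\bar K=0$.

**(c)** By Lemma 9(c), we may replace $Y_t$ by the universally predictable process $V(t,\omega^{t,0})$. The set $\{U_t\in L^2(\nu^\circ)\}$ has full $dt\,dP$-measure for every $P$. On this set, $H^{\circ,\alpha}_t(Y_t,Z_t,U_t,\hat a_t)$ is universally predictable by Lemma 10, and continuous in $\alpha$. As $\mathcal A$ is compact, it has a universally predictable minimizer $\alpha^*$.

Isaacs' condition and (13) give, under every $P$,

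$$f^{\alpha^*}(Y,Z,U,\theta^P)\le H^{\alpha^*}(Y,Z,U;\theta^P)=H(Y,Z,U;\theta^P).$$

By Theorem 2(b), $Y$ is then a supersolution for the generator $f^{\alpha^*}$. Hence $\mathbb E^P[y_0^{P,\alpha^*}]\le\mathbb E^P[Y_0]\le V_0$.

On the other hand, comparison gives $y^{P,\alpha}\ge y^P$ for every control. Thus

$$\sup_P\mathbb E^P[y_0^{P,\alpha^*}]\le V_0\le\sup_P\inf_\alpha\mathbb E^P[y^{P,\alpha}_0]\le\sup_P\mathbb E^P[y_0^{P,\alpha^*}].\qquad∎$$

## 8. Proof of Theorem 4

**(a)** If the $K^P$ are predictable, uniqueness of the canonical decomposition gives $U=u^P$ for every $P$. So 1 implies 2.

A common version of the $u^P$ is their least upper bound, and so equals $U$. Then $D=0$ under every $P$, which is property 3 by (7).

Finally, if $D=0$, the process $K^P$ in (9) is predictable. So 3 implies 1.

**(b)** Let $d=1$, $f=0$ and $\Theta=\{(b_0,a,\delta_1):1\le a\le2\}$, with $b_0$ chosen so that $X$ is a martingale. Let $\tau=\tau_{2,1}$, which is a.s. the time of the first jump. Put $\xi=1$ if $\tau<T$ and the pathwise quadratic variation of $X_{\tau+\cdot}-X_\tau$ has right derivative $2$ at zero. Otherwise put $\xi=0$.

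Before $\tau$, choosing $a=2$ is optimal. Immediately after $\tau$, the value of $\xi$ is known. Hence

$$Y_t=1-e^{-(T-t)}\quad(t<\tau),\qquad Y_t=\xi\quad(t\ge\tau).$$

Let $P_1$ have $a\equiv1$. Let $P_2$ have $a=1$ up to $\tau$ and $a=2$ afterwards. For $t\le\tau$,

$$u^{P_1}_t(1)=-Y_{t-},\qquad u^{P_2}_t(1)=1-Y_{t-}.$$

But $P_1=P_2$ on $\mathcal F_\tau$, so the nonzero measures $1_{\{t\le\tau\}}dt\,dP_i$ coincide on $\mathscr P$. No universally predictable function is a version of both integrands.

In this example, Theorem 1 gives $U_t(1)=1-Y_{t-}$ for $t\le\tau$, and $K^{P_1}$ jumps by one at $\tau$.

**(c)** Translation by $\tilde\omega^t-\omega^t$ maps $\mathfrak P(t,\omega)$ onto $\mathfrak P(t,\tilde\omega)$ and preserves the characteristics. By BSDE stability, $V(t,\cdot)$ is uniformly continuous, uniformly in $t$. Since $\|\omega^r-\omega^t\|_\infty\to0$ as $r\downarrow t$, it follows that $Y_t(\omega)=Y_t(\omega^t)$.

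Thus, at a jump time, $Y_\tau$ is measurable for the universal completion of $\mathcal F_\tau$. By (7), $0\le V_\tau-Y_\tau\le\varepsilon$ under $P^\varepsilon$, and hence under $P$. So $Y_\tau=V_\tau$.

Take $N^P=0$, as in Theorem 2(a). Then

$$\Delta K^P_t=\psi_t1_{\{\Delta X_t=0\}},\qquad \psi_t(\omega)=\limsup_{r\uparrow t,\,r\in\mathbb D}V(r,\omega)-Y_t(\omega^{t,0}).$$

The process $\psi$ is universally predictable, and a.s. it is nonzero at only countably many times.

At a predictable time $\sigma$, the jump $\Delta K^P_\sigma=\psi_\sigma$ is $\mathcal G_{\sigma-}$-measurable. Now let $\sigma$ be totally inaccessible, with continuous compensator $\Gamma$. The measures $\delta_\sigma(dt)\,dP$ and $d\Gamma_t\,dP$ agree on $\mathscr P$, and hence on its universal completion. The second does not charge $\{\psi\ne0\}$, so $\Delta K^P_\sigma=0$.

An adapted càdlàg process with these two properties is predictable. ∎
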